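# A pathwise inequality for moments of a ratio, with application to regression estimation

Claude

*Autonomous unpublished manuscript*

Doukhan and Lang [*Bernoulli* **15** (2009) 1259–1286] showed that a ratio of empirical means inherits the $L^p$ rate of convergence of its numerator and denominator. We deduce their theorem from an inequality between real numbers, which comes from one tangent line. The only probabilistic step is to take expectations term by term, and one of their moment assumptions is not needed. The same inequality gives the pointwise and uniform rates for the Nadaraya–Watson estimator.

## 1. Introduction

Many statistics are averages with random weights. Given random variables $U_{i,n}\ge 0$ and $V_{i,n}$, put

$$
\widehat D_n=\frac1n\sum_{i=1}^nU_{i,n},\qquad \widehat N_n=\frac1n\sum_{i=1}^nU_{i,n}V_{i,n},\qquad \widehat R_n=\frac{\widehat N_n}{\widehat D_n}.
$$

Two cases are treated below:

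- Weighted sums, where $(U_{i,n},V_{i,n})=(U_i,V_i)$ is stationary. Means of censored data and self-normalized importance sampling are examples.
- Kernel regression, where $U_{i,n}=h^{-d}K((X_i-x)/h)$ and $V_{i,n}=Y_i$.

When all the weights vanish, $\widehat R_n$ may be given any value of modulus at most $\max_i|V_{i,n}|$, such as $0$. Thus we always have

$$
\widehat D_n\widehat R_n=\widehat N_n,\qquad |\widehat R_n|\le\max_{1\le i\le n}|V_{i,n}|. \tag{1}
$$

Moments of $\widehat R_n$ are delicate because $\widehat D_n$ may be close to zero. Two methods are available.

*Expansion.* Building on Collomb [2], Doukhan and Lang [5] expand $1/\widehat D_n$ to second order. They control the resulting terms with three applications of Hölder's inequality, one of them an interpolation, and a maximal inequality of Pisier. A cross term in the expansion requires an additional moment of $U_{i,n}V_{i,n}$. The mean square bound of Agapiou *et al.* [1, Theorem 2.3] has the same structure.

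*Splitting.* A shorter, standard argument isolates the event on which $\widehat D_n$ is less than half its mean. Hölder's inequality separates this event from the ratio, Markov's inequality bounds its probability, and a maximal inequality bounds the ratio. We believe this to be essentially the route of Deligiannidis *et al.* [3, Theorem 2.2], the closest later work that we know. For independent, identically distributed data and $p\ge2$, they reach the exponents of [5] without the additional moment.

Our proof uses no expansion, exceptional event or tail estimate. Fix real numbers $D_n>0$ and $N_n$. In [5] these are the expectations of $\widehat D_n$ and $\widehat N_n$, but here they are arbitrary. Set

$$
R_n=\frac{N_n}{D_n},\qquad \Delta_n=\widehat R_n-R_n,\qquad W_n=\frac{\widehat D_n}{D_n}\ge0 .
$$

By (1), the error becomes linear once it is multiplied by $W_n$:

$$
L_n:=W_n\Delta_n=\frac{(\widehat N_n-N_n)-R_n(\widehat D_n-D_n)}{D_n}. \tag{2}
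$$

We remove the factor $W_n$ with Bernoulli's inequality, without dividing by it. This bounds $|\Delta_n|$, at every sample point, by the very quantities whose moments are assumed to be bounded. The idea of controlling the ratio by the maximum in (1) is taken from [5].

Section 2 states the pathwise inequality and the bounds with explicit constants. Section 3 contains the main theorem, and Section 4 deals with regression. Proofs are in Section 5. The main theorem needs only the proof of Lemma 1 and Section 5.2.

## 2. Main lemmas

Throughout, the exponents $p,q,s>0$ and $\alpha\ge0$ are linked by

$$
\frac1p=\frac{1+\alpha}{q}+\frac1s . \tag{3}
$$

**Lemma 1.** *For $\varepsilon>0$, let*

$$
H_n=\Big|\frac{W_n-1}{\varepsilon}\Big|^q+\frac1n\sum_{i=1}^n\big(|V_{i,n}|+|R_n|\big)^s .
$$

*Then, at every sample point,*

$$
|\Delta_n|\le(1+\alpha)|L_n|+n^{1/s}\varepsilon^{1+\alpha}H_n^{1/p}. \tag{4}
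$$

*Remarks.*

- The lemma rests on Bernoulli's inequality in the form $1\le(1+\alpha)w+(1-w)_+^{1+\alpha}$. The case $\alpha=0$ corresponds to the decomposition commonly used for bounded functions in particle filtering, as in the appendix of [4]. The case $\alpha=1$ corresponds to the identity $1=w(2-w)+(1-w)^2$ behind the usual bias expansions of ratios.
- Bounding a product by a power of a sum, as we do with $H_n$, is a crude form of Young's inequality.
- Since (4) is deterministic, one may take a supremum over a parameter before integrating. Uniform bounds therefore need no separate argument.

Doukhan and Lang also state their result with explicit constants [5, Lemma 1]. Part (ii) below is exactly that statement, and part (i) is a version with fewer assumptions. Neither part is used for the theorems.

**Lemma 2.** *Let $p\ge1$. Suppose that $\|\widehat N_n-N_n\|_p\le v_n$, $\|\widehat D_n-D_n\|_q\le v_n$, and $\|V_{i,n}\|_s\le c_n$ for all $i$.*

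(i) *We have*

$$
D_n\|\Delta_n\|_p\le\Big(1+\alpha+(2+\alpha)\frac{|N_n|}{D_n}+\frac{v_n^\alpha c_nn^{1/s}}{D_n^\alpha}\Big)v_n .
$$

(ii) *Suppose also that $0<\alpha\le1$ and that $\|U_{i,n}V_{i,n}\|_r\le C_n$ for all $i$, where $\beta^{-1}:=q(1/p-1/r)\ge1$. Then*

$$
D_n\|\Delta_n\|_p\le\Big(1+\frac{|N_n|}{D_n}+\frac{(|N_n|^\beta+C_n^\beta)v_n^{1-\beta}}{D_n}+\frac{v_n^\alpha c_nn^{1/s}}{D_n^\alpha}\Big)v_n .
$$

When $\alpha\le1$, the bound in (i) is at most three times the bound in (ii), even after the term in $\beta$ is deleted. So (i) gives every rate that (ii) gives.

## 3. Weighted sums

Let $(U_i,V_i)_{i\in\mathbb Z}$ be stationary with $U_i\ge0$. Put $D=\mathbb EU_0>0$, $N=\mathbb EU_0V_0$ and $R=N/D$.

**Theorem 1.** *Let $0<p<q$ and $s=p(q+2)/(q-p)$. Suppose that $\|V_0\|_s<\infty$ and*

$$
\|\widehat D_n-D\|_q\le Cn^{-1/2},\qquad\|\widehat N_n-N\|_p\le Cn^{-1/2}. \tag{5}
$$

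*Then $\|\widehat R_n-R\|_p=\mathcal O(n^{-1/2})$.*

*Remarks.*

- This is Theorem 1 of [5] without its assumption $\|U_0V_0\|_{pq/(q-p)}<\infty$.
- The argument of [5], as written, uses $p\ge1$ and $s\ge2$. Ours covers the whole range $0<p<q$ at once.
- Dependence enters only through the hypothesis (5). Sufficient conditions for (5) are a separate subject, treated in [5, Section 3] and not revisited here.

## 4. Regression estimation

Let $(X_i,Y_i)\in\mathbb R^d\times\mathbb R$ be stationary, with $Y_0$ integrable. Let $f$ be the density of $X_0$, and put $r(x)=\mathbb E(Y_0\mid X_0=x)$ and $g=rf$. For a bandwidth $h=h_n$, the Nadaraya–Watson estimator is $\widehat r=\widehat g/\widehat f$, with $0/0=0$, where

$$
\widehat f(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{X_i-x}{h}\Big),\qquad
\widehat g(x)=\frac1{nh^d}\sum_{i=1}^nY_iK\Big(\frac{X_i-x}{h}\Big).
$$

For a compact set $B$, write $|\varphi|_B=\sup_{x\in B}|\varphi(x)|$. Let $\rho>0$, and let $k$ be the largest integer strictly below $\rho$. We use the following conditions.

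(A1) On a neighborhood of $B$, the functions $f$ and $g$ are of class $C^k$, and their derivatives of order $k$ are $(\rho-k)$-Hölder. Moreover, $\inf_Bf>0$.

(A2) The kernel $K\ge0$ is bounded and compactly supported, has integral $1$, and has vanishing moments of orders $1,\dots,k$.

(A3) We have $\|Y_0\|_s<\infty$ and

$$
qs-pq-ps-2p\ge pd/\rho. \tag{6}
$$

*Remarks.*

- Inequality (6) is the second half of condition (7) in [5]. We do not need its first half, nor the assumptions made there on conditional moments and joint densities.
- In [5], the moments of $K$ are required to vanish only at orders below $k$. The bias estimate $\mathcal O(h^\rho)$, used there and here, needs order $k$ as well. For a nonnegative kernel this forces $\rho\le2$.

### 4.1. Moment estimation

**Theorem 2.** *Assume* (A1)–(A3) *with $B=\{x\}$, and take $h=Cn^{-1/(2\rho+d)}$. If*

$$
\|\widehat f(x)-\mathbb E\widehat f(x)\|_q+\|\widehat g(x)-\mathbb E\widehat g(x)\|_p=\mathcal O\big((nh^d)^{-1/2}\big),
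$$

*then $\|\widehat r(x)-r(x)\|_p=\mathcal O(n^{-\rho/(2\rho+d)})$.*

### 4.2. Uniform mean estimates

**Theorem 3.** *Assume* (A1)–(A3), *with strict inequality in* (6). *Take $h=C(\log n/n)^{1/(2\rho+d)}$ and put $w_n=(\log n/(nh^d))^{1/2}$. If*

$$
\big\|\,|\widehat f-\mathbb E\widehat f|_B\big\|_q+\big\|\,|\widehat g-\mathbb E\widehat g|_B\big\|_p=\mathcal O(w_n),
$$

*then $\big\|\,|\widehat r-r|_B\big\|_p=\mathcal O\big((\log n/n)^{\rho/(2\rho+d)}\big)$.*

*Remark.* Theorem 3 of [5] is printed with no relation between $q$ and $s$. Its derivation, in the proof of Proposition 10 there, needs $n^{1/s}w_n^\alpha$ to be bounded. This is exactly the strict form of (6), and we make no claim without it.

## 5. Proofs

### 5.1. Proof of the main lemmas

We omit the subscript $n$.

**Proof of Lemma 1.** The convex function $w\mapsto(1-w)_+^{1+\alpha}$ lies above its tangent at $0$, so $1\le(1+\alpha)W+(1-W)_+^{1+\alpha}$. Multiply by $|\Delta|$ and use (2):

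$$
|\Delta|\le(1+\alpha)|L|+|\Delta|\,(1-W)_+^{1+\alpha}. \tag{7}
$$

By (1) and the definition of $H$, we have $|\Delta|\le(nH)^{1/s}$ and $|1-W|\le\varepsilon H^{1/q}$. Insert these in the last term of (7). The powers of $H$ add up to $1/p$ by (3). ∎

**Proof of Lemma 2.** We have $\|1-W\|_q\le v/D$. Also $|\widehat R|^s\le\sum_i|V_i|^s$ by (1), so $\|\widehat R\|_s\le cn^{1/s}$.

(i) Since $(1-W)_+\le1$, inequality (7) gives

$$
|\Delta|\le(1+\alpha)|L|+|R|\,|1-W|+|\widehat R|\,|1-W|^{1+\alpha}.
$$

Take $L^p$ norms. By (2), $\|L\|_p\le(1+|R|)v/D$. The middle term has norm at most $|R|v/D$. By (3) and Hölder's inequality, the last has norm at most $cn^{1/s}(v/D)^{1+\alpha}$.

(ii) To reproduce the constants of [5], we condense the computation made there. Define $m$ by

$$
\frac1m=\frac1p-\frac1q=\frac\alpha q+\frac1s=\frac{1-\beta}{p}+\frac\beta r .
$$

By (1), $D\Delta=(\widehat N-N)-\widehat R(\widehat D-D)$. As $W\ge0$ and $\alpha\le1$, we have $1\le W+|1-W|^\alpha$, and hence $|\widehat R|\le|\widehat N|/D+|\widehat R||1-W|^\alpha$. Finally, $\|\widehat N-N\|_r\le|N|+C$. Hölder's inequality, with the three expressions for $1/m$ in turn, gives

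$$
\begin{aligned}
D\|\Delta\|_p&\le(1+\|\widehat R\|_m)\,v,\\
\|\widehat R\|_m&\le\|\widehat N\|_m/D+cn^{1/s}(v/D)^\alpha,\\
\|\widehat N\|_m&\le|N|+\|\widehat N-N\|_p^{1-\beta}\|\widehat N-N\|_r^{\beta}\le|N|+v^{1-\beta}(|N|^\beta+C^\beta).
\end{aligned}
$$

Substitute each line into the one above it. ∎

### 5.2. Proof for Section 3

**Proof of Theorem 1.** Take $D_n=D$, $N_n=N$, $\varepsilon=n^{-1/2}$ and $\alpha=2/s$. Relation (3) holds because

$$
\frac{1+2/s}{q}+\frac1s=\frac1q+\frac{q+2}{qs}=\frac1p .
$$

Since $n^{1/s}\varepsilon^{1+\alpha}=n^{-1/2}$, Lemma 1 reads

$$
\sqrt n\,|\Delta_n|\le(1+2/s)\sqrt n\,|L_n|+H_n^{1/p}.
$$

The first term is bounded in $L^p$ by (2) and (5), as $p<q$. So is the second, because

$$
\mathbb EH_n\le(C/D)^q+\mathbb E(|V_0|+|R|)^s .
$$

This proves the theorem. ∎

### 5.3. Proofs for Section 4

**Proof of Theorems 2 and 3.** Put $\varepsilon=h^\rho$. In each theorem, both the assumed rate and the claimed rate are constant multiples of $\varepsilon$. By (A1), (A2) and Taylor's formula,

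$$
\mathbb E\widehat f(x)-f(x)=\int K(u)\big(f(x+hu)-f(x)\big)\,du=\mathcal O(\varepsilon)
$$

uniformly on $B$, and likewise for $g$. Hence $F_n=|\widehat f-f|_B/\varepsilon$ is bounded in $L^q$, and $G_n=|\widehat g-g|_B/\varepsilon$ is bounded in $L^p$. By (A1), $b=\inf_Bf$ is positive and $|r|_B$ is finite.

Define $\alpha$ by (3), so that $\alpha s=qs/p-q-s$. Condition (6) says that $\eta:=\rho\alpha s-2\rho-d\ge0$. In particular, $\alpha>0$.

Apply Lemma 1 at each $x\in B$ with $D_n=f(x)$ and $N_n=g(x)$, and take the supremum:

$$
\frac{|\widehat r-r|_B}{\varepsilon}\le\frac{1+\alpha}{b}\big(G_n+|r|_BF_n\big)
+(n\varepsilon^{\alpha s})^{1/s}\Big(\frac{F_n^q}{b^q}+\frac1n\sum_{i=1}^n(|Y_i|+|r|_B)^s\Big)^{1/p}.
$$

The first term is bounded in $L^p$, and the expression in the last parentheses has bounded expectation. It remains to bound

$$
n\varepsilon^{\alpha s}=nh^{2\rho+d}\,h^\eta .
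$$

In Theorem 2 this is $\mathcal O(h^\eta)$ with $\eta\ge0$. In Theorem 3 it is $\mathcal O(h^\eta\log n)$ with $\eta>0$. It is bounded in both cases. ∎

## References

[1] Agapiou, S., Papaspiliopoulos, O., Sanz-Alonso, D. and Stuart, A.M. (2017). Importance sampling: Intrinsic dimension and computational cost. *Statist. Sci.* **32** 405–431. arXiv:1511.06196.

[2] Collomb, G. (1977). Quelques propriétés de la méthode du noyau pour l'estimation non paramétrique de la régression en un point fixé. *C. R. Acad. Sci. Paris* **285** 289–292.

[3] Deligiannidis, G., Jacob, P.E., Khribch, E.M. and Wang, G. (2024). On importance sampling and independent Metropolis–Hastings with an unbounded weight function. arXiv:2411.09514.

[4] Douc, R., Moulines, E. and Olsson, J. (2007). On the auxiliary particle filter. arXiv:0709.3448.

[5] Doukhan, P. and Lang, G. (2009). Evaluation for moments of a ratio with application to regression estimation. *Bernoulli* **15** 1259–1286. arXiv:0805.0228.
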